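\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\s{\sigma}
\def\l{\lambda}
\def\e{\varepsilon}
\def\om{\omega}
\def\ov{\overline}
\def\W{\overline W}
\def\one{\mathbf 1}
\def\en{\mathbf e}

\title{Bethe ansatz for the Zamolodchikov--Bazhanov--Baxter model with any number of layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boos and Mangazeev found Bethe ansatz equations for the Zamolodchikov model with three layers. We treat any number $n$ of layers and any number $N$ of spin states, that is, the general $sl(n)$ chiral Potts model. We prove that its transfer matrix satisfies a closed $n\times n$ determinant equation, whose right-hand side is explicit up to a constant factor. The layers need not be identical. For identical layers the equation yields nested Bethe ansatz equations. We also prove the two conjectures made in the three-layer case.
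\end{abstract}

\section{Introduction}

Much less is known about the spectra of transfer matrices in three dimensions than in two. The standard test case is the model of Zamolodchikov \cite{Z}, for which Baxter proved the tetrahedron equations and calculated the bulk free energy \cite{Bax}. Bazhanov and Baxter \cite{BB} extended it to $N$ spin states. They showed that a slab of $n$ layers, with modified boundary conditions, is the $sl(n)$ chiral Potts model of \cite{BKMS,DJMM}.

For $n=2$ this is the ordinary chiral Potts model. Its functional relations are due to Bazhanov and Stroganov \cite{BS} and to Baxter, Bazhanov and Perk \cite{BBP}. Bethe equations at the self-dual point were studied by Albertini \cite{Alb}, and relations of Wronskian type for cyclic $sl(2)$ transfer matrices appear in \cite{BKL}.

The case $n=3$, $N=2$ was treated by Boos and Mangazeev \cite{BM1,BM2}. They found two quartic relations coupling the eigenvalues $t(p)$ and $\ov t(p)$ of two transfer matrices, and deduced Bethe ansatz equations. Two statements were left in \cite{BM2} as conjectures: that the numerators of $t$ and $\ov t$ have the same degree, and that they are complex conjugate for suitable rapidities. The thermodynamic limit was studied in \cite{BM3}.

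Another approach, valid for lattices of any size, starts from an auxiliary linear problem. In this way Sergeev constructed the integrals of motion of the model in its vertex form and found a functional equation for their generating function \cite{S1}. Equations for the eigenvalues of these integrals and of the transfer matrices were announced in \cite{S2}. Spectral equations for related three-dimensional models were obtained recently in \cite{S3,IKTY}. To our knowledge, for $n\ge3$ no equation containing $t(p)$ alone has been given, and Bethe equations for the zeros of $t(p)$ are known only for $n=3$, $N=2$.

Our goal is to obtain both for all $n$ and $N$. The central result is a quantum Wronskian. For chains with a highest weight vector such Wronskians, and the passage from them to the nested Bethe ansatz, are well known \cite{KLWZ,PS,BHK}, and we follow that passage. The new part is the Wronskian identity itself for the cyclic model. All $n$ of its columns come from the physical transfer matrix, and its right-hand side contains a Vandermonde determinant which depends on the rapidity. We need no reference state. The only properties of the weights that we quote are the inversion relation and the Yang--Baxter equation.

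Sections 2 and 3 define the model and its transfer matrices. Section 4 states the functional relations. In Section 5 we derive the Bethe ansatz equations and prove the two conjectures. Section 6 lists what remains open. The relations of Section 4 are proved in the Appendix.

\section{Basic formulations}

Fix $n,N\ge2$ and put $\om=e^{2\pi i/N}$. A rapidity $p$ has homogeneous coordinates $h_i^\pm(p)$, $i=1,\dots,n$, and lies on the projective curve $\Gamma$ with affine equations
\begin{equation}
\binom{h_i^+(p)^N}{h_i^-(p)^N}=K_i\binom{1}{z(p)},\qquad \det K_i=1 .
\end{equation}
Hence
\begin{equation}\label{Delta}
h_i^+(p)^Nh_i^-(q)^N-h_i^-(p)^Nh_i^+(q)^N=z(q)-z(p)
\end{equation}
for every $i$. We write
\[
\xi_i(p)=h_i^-(p)/h_i^+(p),\qquad \l(p)=\xi_1(p)\cdots\xi_n(p).
\]
Then $\Lambda=\l^N$ is a rational function of $z$, which we assume to be of degree $n$. The layers are identical in the \emph{homogeneous case} $K_i=1$. There a complex number $p$ also denotes the point $h_i^+=1$, $h_i^-=p$.

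For $m\in\mathbb Z$ define $(x)_m$ by $(x)_0=1$ and $(x)_{m+1}=(1-\om^mx)(x)_m$. For vectors with $n$ components we use
\[
(x)_m=\prod_i(x_i)_{m_i},\quad x^m=\prod_ix_i^{m_i},\quad |m|=\sum_im_i,\quad
B(\a,\b)=\sum_{j\le i}\a_i\b_j ,
\]
and $\om^mx$ has components $\om^{m_i}x_i$. Also $\one=(1,\dots,1)$ and $\en=(0,\dots,0,1)$. A spin is a vector $\a\in\mathbb Z^n$ with $|\a|=0$, taken modulo $N$. The Boltzmann weight of \cite{BKMS} is
\begin{equation}\label{W}
\W_{pq}(\a,\b)=\frac{\om^{B(\b,\b-\a)}A^{\b-\a}}{(\om x)_{\a-\b}},\qquad
A_i=h_i^+(p)h_i^-(q),\quad x_i=\frac{\xi_i(p)}{\xi_i(q)} .
\end{equation}
It is periodic in the spins by (\ref{Delta}), and for $n=3$, $N=2$ it is the weight used in \cite{BM2}. It is finite and nonzero when $z(p)\ne z(q)$. It is regular at $p=q$, where it equals $\d_{\a\b}$. Since $2B(m,m)=\sum m_i^2$ for $|m|=0$, we also have, with the same $A$ and $x$,
\begin{equation}\label{cross}
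\W_{qp}(\a,\b)=\om^{B(\a,\b-\a)}A^{\b-\a}\,(x)_{\b-\a}.
\end{equation}

We use two known facts \cite{BKMS,DJMM,KMN}. The first is the inversion relation $\sum_\b\W_{pq}(\a,\b)\W_{qp}(\b,\g)=\Phi_{pq}\,\d_{\a\g}$, where
\begin{equation}\label{Phi}
\Phi_{pq}=N^{n-1}\prod_{i=1}^n\frac{1-x_i}{1-x_i^N}\;\sum_{j=0}^{N-1}\Bigl(\frac{\l(p)}{\l(q)}\Bigr)^j .
\end{equation}
The second is the Yang--Baxter equation for the matrix
\begin{equation}\label{R}
R(p,p';q,q')_{\s\a}^{\s'\d}=
\frac{\W_{q'p}(\s,\a)\,\W_{pq}(\a,\s')\,\W_{p'q'}(\d,\s)}{\W_{p'q}(\d,\s')} .
\end{equation}
We need only its usual consequence: for any fixed vertical pairs $(q,q')$, which may vary from column to column, the row transfer matrices built from $R$ commute for all horizontal pairs $(p,p')$.

\section{Transfer matrices}

We denote the length of the periodic row by $L$; it is called $N$ in \cite{BM2}. The proofs require that the rapidity $q'$ may depend on the column. So let $q,q_1',\dots,q_L'$ be points with nonzero coordinates and $z(q_k')\ne z(q)$, and put
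\begin{align}
T(p)_{\a_1\dots\a_L}^{\s_1\dots\s_L}&=\prod_{k=1}^L
\frac{\W_{pq}(\a_k,\s_k)\,\W_{q_k'p}(\s_k,\a_{k+1})}{\W_{q_k'q}(\a_k,\a_{k+1})},\label{T}\\
\ov T(p)_{\s_1\dots\s_L}^{\d_1\dots\d_L}&=\prod_{k=1}^L
\frac{\W_{q_k'q}(\d_k,\d_{k+1})\,\W_{pq_k'}(\d_{k+1},\s_k)}{\W_{pq}(\d_k,\s_k)} .\label{Tb}
\end{align}
Here the subscript $k$ labels whole spins. The transfer matrix of the three-dimensional model is $T(p)\ov T(p')$. Clearly $T(q)=1$.

\begin{lemma}\label{inv}
Let $q_1'=p$, and let $z(q_k')\ne z(p)$ and $\Phi_{pq_k'}\ne0$ for $k\ge2$. Then $\ov T(p)$ is invertible.
\end{lemma}
\emph{Proof.} Put $\d_k'=\d_{k+1}$. The weight $\W_{pq_1'}$ forces $\d_1'=\s_1$. For $k=2,\dots,L$ in turn, apply the diagonal matrix $1/\W_{pq}(\d_{k-1}',\s_k)$ and then the one-site matrix $\W_{pq_k'}(\d_k',\s_k)$, which replaces $\s_k$ by $\d_k'$. What is left of (\ref{Tb}) is a diagonal matrix with nonzero entries and a translation. The one-site matrices are invertible by the inversion relation. \hfill$\square$

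\medskip
The product $T(p)\ov T(p')$ is a row transfer matrix of (\ref{R}), conjugated by a diagonal matrix independent of $p,p'$. These products therefore commute. They include $\ov T(p')=T(q)\ov T(p')$. For generic $q_k'$ the matrix $\ov T(q_1')$ is invertible, so $T(p)$ is a ratio of two of them. By continuity, for all $q_k'$,
\begin{equation}\label{com}
[T(p),T(p')]=[T(p),\ov T(p')]=[\ov T(p),\ov T(p')]=0 .
\end{equation}
We write $t(p)$ and $\ov t(p)$ for the eigenvalues on a common eigenvector.

\section{Functional relations}

Let $\tau$ be the automorphism of $\Gamma$ which multiplies the single coordinate $h_n^-$ by $\om$. It preserves $z$ and sends $\l$ to $\om\l$. With $x_i=\xi_i(p)/\xi_i(q)$ and $y_{k,i}=\xi_i(p)/\xi_i(q_k')$ define, for $r\in\mathbb Z$,
\begin{equation}\label{Psi}
\Psi_r(p)=T(\tau^rp)\prod_{k=1}^L\frac{(y_{k,n})_r}{(\om x_n)_r},\qquad
\ov\Psi_r(p)=\ov T(\tau^rp)\prod_{k=1}^L\frac{(\om x_n)_r}{(\om y_{k,n})_r},
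\end{equation}
and the scalar functions
\begin{equation}\label{mu}
\begin{gathered}
\mu(p)=\prod_{k=1}^L\frac{1-y_{k,n}^N}{1-x_n^N},\qquad
\rho(p)=\prod_{k=1}^LN^{n-1}\prod_{i=1}^n\frac{1-y_{k,i}}{1-y_{k,i}^N},\\
H_0(\l)=\prod_{k=1}^L\sum_{j=0}^{N-1}\Bigl(\frac{\l}{\l(q_k')}\Bigr)^j .
\end{gathered}
\end{equation}
By (\ref{Delta}), $\mu$ is a constant multiple of $\prod_k(z-z(q_k'))/(z-z(q))$.

We call points $p_0,\dots,p_{n-1}$ \emph{conjugate} if they have the same $\l$ and the $z_j=z(p_j)$ are distinct. Thus the $z_j$ are all the roots of $\Lambda(z)=\l^N$. Put $\mu_j=\mu(p_j)$. In the next two theorems the moduli $K_i$ are arbitrary and the conjugate points are in general position: the $\mu_j$ are distinct and $\l^N\ne0,\infty,\l(q)^N,\l(q_k')^N$.

\begin{theorem}\label{th1}
For integers $a,b$ with $0\le a-b\le n-1$,
\begin{equation}\label{orth}
\sum_{j=0}^{n-1}\frac{\Psi_a(p_j)\ov\Psi_b(p_j)}{\rho(p_j)}
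\prod_{i\ne j}\frac{\mu_i}{\mu_i-\mu_j}=\d_{ab}\,H_0(\om^a\l).
\end{equation}
\end{theorem}

The main relation involves $T$ alone. If $x$ is one of the vector functions $\om x(p)$, $y_k(p)$, the product $x_1\cdots x_n$ has the same value at all $p_j$, and we set
\[
\Theta(x)=\frac{\prod_{j=0}^{n-1}\prod_{i=1}^nd(x_i(p_j))}{d(x_1\cdots x_n)},\qquad
d(w)=\prod_{s=1}^{N-1}(1-\om^sw)^{s/N}.
\]

\begin{theorem}\label{th2}
There is an invertible matrix $C$, which stays constant when the conjugate points are varied continuously, such that
\begin{equation}\label{wr}
\det_{0\le a,j<n}\Psi_a(p_j)=C\prod_{i<j}(\mu_j-\mu_i)\prod_{k=1}^L\frac{\Theta(\om x)}{\Theta(y_k)} .
\end{equation}
\end{theorem}
The determinant makes sense because of (\ref{com}).

In the rest of this section and in the next one we take the homogeneous case, with $q_k'=q'$ and $q'^N\ne q^N$. Now $x=p/q$ and $y=p/q'$ are numbers. The poles of the eigenvalues are removed with the help of
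\begin{equation}\label{uv}
\begin{gathered}
u_r(x)=\prod_{s=0}^{N-1}(1-\om^sx)^{\lceil(r-ns)/N\rceil},\qquad
v_r(x)=\prod_{s=0}^{N-1}(1-\om^{-s}x)^{\lfloor(r+ns)/N\rfloor},\\
\pi_r(x)=\frac{u_{r+1}(x)}{u_r(x)}=\frac{v_r(x)}{v_{r-1}(x)}
=\prod_{s\in\mathbb Z_N,\ ns\equiv r}(1-\om^sx).
\end{gathered}
\end{equation}
Let $\psi_r(p)$ be the eigenvalue of $\Psi_r(p)$, so that $\psi_0=t$. Define $s_r$ and $\ov s$ by
\begin{equation}\label{s}
\psi_r(p)=\Bigl[\frac{u_r(y)}{v_r(x)}\Bigr]^Ls_r(p),\qquad
\ov t(p)=\Bigl[\frac{u_0(\om x)}{v_0(y)}\Bigr]^L\ov s(p).
\end{equation}
Further, let $\e=e^{2\pi i/(nN)}$ and
\begin{gather*}
f_r(p)=\pi_r(x)^L,\quad g_r(p)=\pi_r(y)^L,\quad F(p)=(1-x^N)^L,\quad G(p)=(1-y^N)^L,\\
V(p,p')=F(p)G(p')-F(p')G(p).
\end{gather*}
For $0\le m\le n$ put
\begin{equation}\label{Q}
Q^{(m)}_r(p)=\frac{\displaystyle\det_{0\le a,j<m}\Bigl[s_{r-j+a}(\e^jp)
\prod_{0\le b<a}g_{r-j+b}(\e^jp)\prod_{a<b<m}f_{r-j+b}(\e^jp)\Bigr]}
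{\displaystyle\prod_{0\le i<j<m}V(\e^ip,\e^jp)} .
\end{equation}
In particular $Q_r^{(0)}=1$ and $Q_r^{(1)}=s_r$. Each factor in the denominator has degree exactly $(2L-1)N$ in $p$.

\begin{theorem}\label{th3}
All $Q_r^{(m)}$ are polynomials in $p$. There are constants $\chi$ and $c$, with $\chi^N=1$ and $c\ne0$, such that
\begin{gather}
s_{r+N}(p)=s_r(p),\qquad s_r(\om p)=\chi\,s_{r+n}(p),\label{per}\\
Q_r^{(n)}(p)=c\,\chi^{-r},\label{Qn}\\
\ov s(p)=N^{(n-1)L}\,c^{-1}\,Q_0^{(n-1)}(\e p).\label{sbar}
\end{gather}
If $n$ and $N$ are coprime, then $\deg Q_r^{(m)}\le m(n-m)(N-1)L$.
\end{theorem}

By (\ref{per}) only $\gcd(n,N)$ of the polynomials $s_r$ are independent, and (\ref{Qn}) is a closed equation for them. Their common scale is fixed by $t(q)=1$. Then (\ref{Qn}) gives $c$, and (\ref{sbar}) gives $\ov t$ together with its normalization.

For coprime $n$ and $N$ a single polynomial $s=s_0$ remains. Let $\nu$ be the $N$-th root of unity with $\nu^n=\om$. Then $\eta=\e/\nu$ is a primitive $n$-th root of unity, $\pi_r(x)=1-\nu^rx$, and (\ref{Qn}) becomes
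\begin{multline}\label{single}
\det_{0\le a,j<n}\Bigl[s(\nu^a\eta^jp)\prod_{0\le b<a}(1-\nu^b\eta^jy)^L
\prod_{a<b<n}(1-\nu^b\eta^jx)^L\Bigr]\\
=c\prod_{0\le i<j<n}V(\eta^ip,\eta^jp).
\end{multline}
For $n=3$, $N=2$ this is one cubic relation for $s$, to be compared with the two quartic relations for $s$ and $\ov s$ in \cite{BM2}.

\section{Bethe ansatz equations}

Let $D_r^{(m)}(p)=\det_{0\le a,j<m}\psi_{r-j+a}(\e^jp)$. By (\ref{uv})--(\ref{Q}),
\begin{equation}\label{D}
D_r^{(m)}(p)=Q_r^{(m)}(p)\prod_{0\le i<j<m}V(\e^ip,\e^jp)
\prod_{j=0}^{m-1}\Bigl[\frac{u_{r-j}(\e^jy)}{v_{r-j+m-1}(\e^jx)}\Bigr]^L .
\end{equation}
Jacobi's identity for the first and last rows and columns reads
\[
D_r^{(m+1)}(p)D_r^{(m-1)}(\e p)=D_r^{(m)}(p)D_r^{(m)}(\e p)-D_{r+1}^{(m)}(p)D_{r-1}^{(m)}(\e p).
\]
When (\ref{D}) is inserted, only factors belonging to $j=0$ and $j=m$ survive. For $1\le m\le n-1$ we obtain
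\begin{equation}\label{QQ}
\begin{split}
V(p,\e^mp)\,Q_r^{(m+1)}(p)\,&Q_r^{(m-1)}(\e p)\\
={}&f_{r+m}(p)\,g_{r-m}(\e^mp)\,Q_r^{(m)}(p)\,Q_r^{(m)}(\e p)\\
&-f_r(\e^mp)\,g_r(p)\,Q_{r+1}^{(m)}(p)\,Q_{r-1}^{(m)}(\e p).
\end{split}
\end{equation}
This system is closed by $Q_r^{(0)}=1$ and (\ref{Qn}).

Now let $p$ be a zero of $Q_r^{(m)}$. In (\ref{QQ}) taken at $(p,r)$ and at $(p,r-1)$ one term on the right vanishes, and the other contains $Q_{r-1}^{(m)}(\e p)$. Eliminating this factor gives
\begin{equation}\label{B1}
\frac{Q_r^{(m+1)}(p)}{Q_{r-1}^{(m+1)}(p)}\,
\frac{Q_{r-1}^{(m)}(p)}{Q_{r+1}^{(m)}(p)}\,
\frac{Q_r^{(m-1)}(\e p)}{Q_{r-1}^{(m-1)}(\e p)}
=-\frac{f_r(\e^mp)\,g_r(p)}{f_{r+m-1}(p)\,g_{r-m-1}(\e^mp)} .
\end{equation}
In the same way (\ref{QQ}) at $(p/\e,r)$ and $(p/\e,r+1)$ gives
\begin{equation}\label{B2}
\frac{Q_{r+1}^{(m+1)}(p/\e)}{Q_r^{(m+1)}(p/\e)}\,
\frac{Q_{r-1}^{(m)}(p)}{Q_{r+1}^{(m)}(p)}\,
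\frac{Q_{r+1}^{(m-1)}(p)}{Q_r^{(m-1)}(p)}
=-\frac{f_{r+m+1}(p/\e)\,g_{r-m+1}(\e^{m-1}p)}{f_r(\e^{m-1}p)\,g_r(p/\e)} .
\end{equation}
These are the Bethe ansatz equations for arbitrary $n$ and $N$. They are to be read with denominators cleared. Equation (\ref{B1}) holds at every zero with $V(p,\e^mp)\ne0$, and (\ref{B2}) at every zero with $V(p/\e,\e^{m-1}p)\ne0$. The polynomial form (\ref{QQ}) has no exceptions.

Consider the Zamolodchikov model, $N=2$ and $\e=e^{i\pi/n}$. The middle ratios in (\ref{B1}), (\ref{B2}) are then equal to one, so roots of the same level do not interact directly. For even $n$ we have $\pi_0(x)=1-x^2$, $\pi_1=1$, and two polynomials on each level. For odd $n$ there is one polynomial $Q_m=Q_0^{(m)}$ on each level, of degree at most $m(n-m)L$, and the equations for its zeros are
\begin{align}
\frac{Q_{m+1}(p)\,Q_{m-1}(\e p)}{Q_{m+1}(-p)\,Q_{m-1}(-\e p)}
&=-\Bigl[\frac{(q-\e^mp)(q'-p)}{(q+(-1)^mp)(q'+(-\e)^mp)}\Bigr]^L,\label{Z1}\\
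\frac{Q_{m+1}(-p/\e)\,Q_{m-1}(-p)}{Q_{m+1}(p/\e)\,Q_{m-1}(p)}
&=-\Bigl[\frac{(q+(-1)^mp/\e)(q'-(-\e)^{m-1}p)}{(q-\e^{m-1}p)(q'-p/\e)}\Bigr]^L.\label{Z2}
\end{align}
For $n=3$ we have $Q_1=s$ and $Q_2(\e p)\propto\ov s(p)$, while $Q_0$ and $Q_3$ are constant. The cases $m=1$ and $m=2$ are then equations (5.4) and (5.5) of \cite{BM2}, with the upper signs coming from (\ref{Z1}) and the lower signs from (\ref{Z2}).

We can now settle the two conjectures of \cite{BM2}.

\begin{theorem}
Let $N=2$.

(a) If $n=3$, then $\deg s=\deg\ov s$, and this degree is $2L$ or $2L-1$.

(b) For any $n$, if $q=1$ and $p,q'$ are imaginary, then $\ov s(p)=s_0(p)^*$.
\end{theorem}
\emph{Proof.} (a) By Theorem \ref{th3} the degrees $k$ and $\ov k$ of $s$ and $\ov s$ are at most $2L$. Formula (\ref{prod}) of the Appendix with $a=b=0$ gives
\[
\frac{s(p)\,\ov s(p)}{4^L(1-y)^L}=\Bigl[\frac{(1-x^2)(1+y^3)}{1-y^2}\Bigr]^L+h(p^3)
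\]
with some polynomial $h$. At large $p$ the first term on the right is a nonzero multiple of $p^{3L}\bigl(1+L(q'^2-q^2)p^{-2}+O(p^{-3})\bigr)$. Whatever $h$ is, the right-hand side contains $p^{3L-2}$ and does not contain $p^{3L-1}$. Hence $k+\ov k$ equals $4L$ or $4L-2$. In the first case $k=\ov k=2L$. Comparing degrees in (\ref{QQ}) for $m=1,2$ gives $2k\ge\ov k+2L-2$ and $2\ov k\ge k+2L-2$. In the second case these inequalities force $k=\ov k=2L-1$.

(b) If $\a-\b$ has $2j$ odd components, then
\[
\W_{pq}(\a,\b)=\W_{qp}(\b,\a)=(-1)^{B(\b,\b-\a)}\Bigl(\frac{q-p}{q+p}\Bigr)^j .
\]
So $\W_{pq}$ and $\W_{q'q}$ have modulus one and $\W_{pq'}$ is real. By (\ref{T}) and (\ref{Tb}), $\ov T(p)=T(p)^\dagger$, and therefore $\ov t=t^*$ on a common eigenvector. The two prefactors in (\ref{s}) at $r=0$ are $[(1\pm x)(1+y)]^{-L\lfloor n/2\rfloor}$, which are also complex conjugate. \hfill$\square$

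\medskip
The polynomials of \cite{BM2} differ from ours by the factors $(\pm qq'/2)^L$, which do not affect either statement.

\section{Discussion}

We have shown that every eigenvalue of the transfer matrix satisfies the Wronskian equation and, in the homogeneous case, the system (\ref{QQ}). We have not classified the solutions, and a selection rule is needed for the converse. For example, take $n=3$, $N=2$, $L=1$. The eigenvalues correspond to $s=2(x+y)$ and $s=4-2(x+y)+4xy$. Both solve (\ref{single}), but so does $s=2-x-y$. We expect such additional solutions to belong to twisted boundary conditions, but have not proved it.

The thermodynamic limit is also left open. The result of \cite{BM3} for three layers disagrees with Baxter's formula for a finite number of layers, and it was suggested there that even and odd $n$ behave differently. Our equations do have a different structure in these two cases, and they provide a starting point for deciding the question.

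\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

Until A.4 the curve and the vertical rapidities are those of Section 3.

\subsection*{A.1. The product formula and Theorem \ref{th1}}

The following lemma extends the decomposition found in \cite{BBP} for $n=2$ and in \cite{BM1} for $n=3$, $N=2$. As in those papers, it rests on a triangularity of the star weight.

\begin{lemma}\label{lprod}
There are matrices $H_\ell(\l)$, $0\le\ell\le n(N-1)$, polynomial in $\l$ and otherwise independent of $p$, with $H_0$ given by (\ref{mu}), such that for all integers $a,b$
\begin{equation}\label{prod}
\Psi_a(p)\ov\Psi_b(p)=\rho(p)\sum_{\ell\equiv b-a\ (\mathrm{mod}\ N)}
\mu(p)^{(\ell+a-b)/N}H_\ell(\om^a\l(p)).
\end{equation}
\end{lemma}
\emph{Proof.} By (\ref{Psi}), the value of $\Psi_a\ov\Psi_b/\rho$ at $p$ equals that of $\Psi_0\ov\Psi_{b-a}/\rho$ at $\tau^ap$. So let $a=0$, $b=r$. The element of $T(p)\ov T(\tau^rp)$ between $\{\a_k\}$ and $\{\d_k\}$ is the product over $k$ of the $p$-independent ratios $\W_{q_k'q}(\d_k,\d_{k+1})/\W_{q_k'q}(\a_k,\a_{k+1})$ and of sums over one spin $\s$.

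Fix $k$, drop it from the notation, and write $\a,\b,\g,\d$ for $\a_k,\a_{k+1},\d_{k+1},\d_k$. Put $A_i'=h_i^+(p)h_i^-(q')$, $l=r\en+\d-\a$ and $l'=r\en+\g-\b$. By (\ref{W}) and (\ref{cross}) the sum over $\s$ is
\begin{equation}\label{star}
\frac{(\om y_n)_r}{(\om x_n)_r}\Bigl(\frac{A_n'}{A_n}\Bigr)^r\prod_i(1-y_i)\,
\sum_\s\om^{B(\s,l-l')}\frac{A^l\,(\om^{\one+\a-\s}x)_l}{A'^{\,l'}(\om^{\b-\s}y)_{\one+l'}} .
\end{equation}
The first ratio cancels against the factor in $\ov\Psi_r$. Lowering any $l_i$ by $N$ extracts the factor $A_i^N(1-x_i^N)$, which equals $A_n^N(1-x_n^N)$ by (\ref{Delta}). The same applies to $l'$.

From now on let $l,l'$ denote the reduced vectors, with components in $[0,N-1]$. Put $\ell=|l|$, $\ell'=|l'|$ and $c_i=\sum_{j\le i}(l_j-l_j')$. Then $\ell\equiv\ell'\equiv r$ modulo $N$, $c_0=0$ and $c_n=\ell-\ell'$. Using $(w)_{1+j}(\om^{1+j}w)_{N-1-j}=1-w^N$, we bring the rest of (\ref{star}) to the form
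\begin{equation}\label{star2}
\frac{A_n'^{\,\ell'}(1-y_n^N)^{(\ell'-r)/N}}{A_n^{\ell}\,(1-x_n^N)^{(\ell-r)/N}}\,
\frac{A^l}{A'^{\,l'}}\prod_i\frac{1-y_i}{1-y_i^N}\cdot\Sigma,\qquad
\Sigma=\sum_\s\prod_i\om^{\s_ic_i}P_i\bigl(\om^{-\s_i}\xi_i(p)\bigr).
\end{equation}
Here
\[
P_i(w)=\bigl(\om^{1+\a_i}w/\xi_i(q)\bigr)_{l_i}\,
\bigl(\om^{1+l_i'+\b_i}w/\xi_i(q')\bigr)_{N-1-l_i'}
\]
is a polynomial of degree $N-1+c_i-c_{i-1}$ whose coefficients do not depend on $p$.

The sum over $\s$ keeps only the monomials $\prod_i\xi_i(p)^{c_i+j_i}$ in which all $j_i$ are congruent modulo $N$, and multiplies them by $N^{n-1}$. The degree of $P_i$ imposes
\[
-c_i\le j_i\le N-1-c_{i-1}.
\]
Thus $j_{i+1}\le N-1-c_i\le N-1+j_i$, and the congruence gives $j_{i+1}\le j_i$. Hence
\[
\ell'-\ell\le j_n\le\dots\le j_1\le N-1 .
\]
As $N$ divides $\ell'-\ell$, we get $\Sigma=0$ for $\ell'>\ell$. For $\ell'=\ell$ all $j_i$ coincide and are nonnegative, so $\Sigma$ is $N^{n-1}\prod_i\xi_i(p)^{c_i}$ times a polynomial in $\l(p)$.

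The vector $l'$ of column $k$ is the vector $l$ of column $k+1$. By periodicity a nonzero matrix element therefore has the same $\ell$ in all columns. For the same reason the factors $\prod_i\xi_i(p)^{c_i}$ and $h^+(p)^{l-l'}$ cancel in the product over $k$. The ratio $A_n'/A_n$ does not depend on $p$. So the product of the expressions (\ref{star2}) is $\rho\,\mu^{(\ell-r)/N}$ times a polynomial in $\l$. This polynomial depends on $r$ only through its residue modulo $N$, which is fixed by $\ell$. Collecting the matrix elements with a given $\ell$ defines $H_\ell$.

If $\ell=0$, then $\d_k=\a_k$ for all $k$ and $P_i(w)=\sum_{j=0}^{N-1}(\om^{\b_i}w/\xi_i(q'))^j$. This gives $H_0$. \hfill$\square$

\medskip
Let $0\le a-b\le n-1$. The powers of $\mu$ in (\ref{prod}) are nonnegative integers not exceeding $(nN-1)/N$. So at fixed $\l$ the sum is a polynomial in $\mu$ of degree less than $n$, with constant term $\d_{ab}H_0(\om^a\l)$. Lagrange interpolation at $\mu_0,\dots,\mu_{n-1}$ gives (\ref{orth}).

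For $0\le a,b<n$ the left-hand side of (\ref{orth}) is a product of $n\times n$ matrices with commuting entries. It is triangular, with nonzero scalars on the diagonal. Hence \emph{$\det\Psi_a(p_j)$ is invertible} for points in general position.

\subsection*{A.2. Divisibility of the minors}

For conjugate points and $1\le m\le n$ put
\[
M_m=\det_{0\le a,j<m}\Psi_a(p_j)\Big/\prod_{0\le i<j<m}(\mu_j-\mu_i).
\]
Call $\Gamma$ \emph{generic} if the $2n$ zeros of the $(h_i^\pm)^N$ on the $z$-sphere are distinct, and $\Lambda(z)$ has simple critical points with distinct critical values. Then $\Gamma$ is smooth and connected, and covers the $z$-sphere with branching only over those $2n$ points. The conjugate $n$-tuples form an algebraic curve. Let $Y$ be the compact Riemann surface of any one of its components. We call $\l(q)^N$ and $\l(q_k')^N$ the \emph{special values} of $\Lambda$.

\begin{lemma}\label{lreg}
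For generic $\Gamma$, the matrix $M_m$ is holomorphic at all points of $Y$ where $\Lambda$ is not special.
\end{lemma}
\emph{Proof.} We let the vertical rapidities vary too, and work on the open subset of $Y\times\Gamma^{L+1}$ where they are as in Section 3 and $\Lambda$ is not special. The numerator and denominator of $M_m$ are holomorphic there. It is enough to show that, at a generic point of each component of a hypersurface $\mu_i=\mu_j$ with $i<j<m$, the numerator vanishes and the denominator has a simple zero.

At such a point $p_i$ and $p_j$ have the same $\l$ and the same $\mu$. By (\ref{prod}),
\[
\Psi_a(p_i)\,\ov T(p_i)/\rho(p_i)=\Psi_a(p_j)\,\ov T(p_j)/\rho(p_j)\qquad\text{for all }a .
\]
If $\ov T(p_i)$ is invertible, column $i$ of the determinant is a multiple of column $j$, and the numerator vanishes. So three things must be checked at a generic point of the component:
\begin{itemize}
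\item[(i)] $\ov T(p_i)$ is invertible;
\item[(ii)] no other two of the $\mu$'s coincide;
\item[(iii)] the zero of $\mu_j-\mu_i$ is simple.
\end{itemize}

Suppose first that $z_i=z_j$ on the component. It is then the product of one point of $Y$, lying over a critical value of $\Lambda$, with the space of vertical rapidities. Property (i) follows from Lemma \ref{inv}, since $\Gamma^{L+1}$ is irreducible. No other two of the $z$'s coincide, and $z_j-z_i$ is a local coordinate on $Y$. Generic vertical rapidities therefore give (ii) and (iii).

Suppose now that $z_i\ne z_j$. With $\phi(q)=(z_i-z(q))/(z_j-z(q))$ the equation $\mu_i=\mu_j$ reads
\begin{equation}\label{node}
\phi(q_1')\cdots\phi(q_L')=\phi(q)^L .
\end{equation}
For $L=1$ it has no solution, because $z(q_1')\ne z(q)$. Let $L\ge2$. The left-hand side is a fractional linear function of $z(q_1')$. This gives (iii), and shows that every component has a dense projection to the space of the variables other than $q_1'$.

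Fix generic values of all variables except $q_1',q_2'$. Then (\ref{node}) defines a curve $\phi(q_1')=\kappa/\phi(q_2')$ in $\Gamma\times\Gamma$, where $\kappa$ is generic because $q$ is. This curve is the fibre product of two connected coverings of the sphere with disjoint sets of branch points. The monodromy around each branch point acts on one factor only, so the curve is smooth and irreducible. It is therefore enough to verify (i) and (ii) at one of its points at which $\ov T(p_i)$ and the $\mu$'s are regular.

Take the point $q_1'=p_i$, $q_2'=p_j$. Since $\l(p_i)=\l(p_j)$ and $z_i\ne z_j$, formula (\ref{Phi}) gives $\Phi_{p_ip_j}\ne0$. The other $q_k'$ are generic, so Lemma \ref{inv} gives (i). At this point $\mu_i=\mu_j=0$, while the other $\mu$'s are nonzero and, for generic $q$, distinct. This is (ii). \hfill$\square$

\subsection*{A.3. Proof of Theorem \ref{th2}}

First let $\Gamma$ and the vertical rapidities be generic, and define
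\[
C=M_n\prod_k\Theta(y_k)/\Theta(\om x).
\]
The $N$-th power of each element of $C$ is a meromorphic function on $Y$. We show that $C$ is bounded, and hence locally constant.

Where $\Lambda$ is not special, $M_n$ is regular by Lemma \ref{lreg}. The ratios $\Theta(y_k)/\Theta(\om x)$ are locally bounded there as well, since the growth of the functions $d$ at $\xi_i=\infty$ cancels in each ratio.

To treat the special values we need the matrix elements of $\Psi_r$. By (\ref{W}), (\ref{cross}) and (\ref{Psi}) they are
\begin{equation}\label{ker}
\prod_{k=1}^L\frac{\om^{B(\s_k,\a_{k+1}-\a_k)}A^{\s_k-\a_k}(A_k')^{\a_{k+1}-\s_k}}{\W_{q_k'q}(\a_k,\a_{k+1})}\;
\frac{(y_k)_{r\en+\a_{k+1}-\s_k}}{(\om x)_{r\en+\a_k-\s_k}} .
\end{equation}
Over a special value exactly one $z_j$ equals $z(q)$ or some $z(q_k')$, and $z_j$ is a local coordinate on $Y$. Let $w$ be $\om x$ or $y_k$ respectively. Then $w_i(p_j)=\om^{-s_i}$ with integers $0\le s_i<N$. Put $J=\lfloor|s|/N\rfloor$. By its definition $\Theta(w)$ has a zero of order exactly $J$. The order of $(w)_m$ is $\sum_i\lceil(m_i-s_i)/N\rceil$. For $0\le|m|\le n-1$ this integer lies between $-|s|/N$ and $(nN-1-|s|)/N$, so
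\[
-J\le\operatorname{ord}\,(w)_m\le n-1-J .
\]

If $w=y_k$, column $j$ of the determinant has a pole of order at most $J$. The Vandermonde product is finite and nonzero, and $\Theta(y_k)$ cancels the pole.

If $w=\om x$, column $j$ has a pole of order at most $L(n-1-J)$, and $\Theta(\om x)^{-L}$ has a pole of order $LJ$. The function $\mu_j$ has a pole of order $L$, so the inverse Vandermonde product has a zero of order $L(n-1)$. Again $C$ is bounded.

Conjugate points in general position depend holomorphically on $\l$ and on the moduli. So the equation $\partial C/\partial\l=0$ extends by continuity to all moduli and vertical rapidities. The invertibility of $C$ was shown in A.1.

\subsection*{A.4. Proof of Theorem \ref{th3}}

We return to the homogeneous case. Comparing exponents in (\ref{uv}) gives
\begin{equation}\label{uvid}
u_{r+n}(x)=(1-x)^nu_r(\om x),\qquad
v_r(x)=\frac{(1-x^N)^{n-1}}{(1-x)^n}\,u_{r+1}(x),
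\end{equation}
and hence $v_{r+n-1}(x)=(1-x^N)^{n-1}u_r(\om x)$.

\emph{The polynomials $s_r$.} The powers of $A$ and $A'$ drop out of (\ref{ker}). Let $|m|=r$ and $0\le s<N$. The order of $(y)_m$ at $y=\om^{-s}$ is $\sum_i\lceil(m_i-s)/N\rceil\ge\lceil(r-ns)/N\rceil$. The order of $(\om x)_m$ at $x=\om^s$ is $\sum_i\lfloor(m_i+s)/N\rfloor\le\lfloor(r+ns)/N\rfloor$. So $(y)_m/u_r(y)$ and $v_r(x)/(\om x)_m$ are polynomials, and so is the matrix
\[
S_r(p)=[v_r(x)/u_r(y)]^L\,\Psi_r(p).
\]
From $\Psi_{r+N}=\mu\Psi_r$ we get $S_{r+N}=S_r$.

By (\ref{uvid}), replacing $p$ by $\om p$ in these two polynomials is the same as replacing $(m,r)$ by $(m+\one,r+n)$. The phase in (\ref{ker}) is invariant under a common shift of all $\s_k$. Therefore $S_r(\om p)=S_{r+n}(p)Z$, where $Z$ shifts all spins by $n\en-\one$ and $Z^N=1$. As $S_0(q)$ is a nonzero scalar, $Z$ is proportional to $S_{-n}(\om q)$ and belongs to the commuting family. Its eigenvalue is $\chi$, and (\ref{per}) follows.

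\emph{Boundedness of $M_m$.} Let $\Lambda_0$ be a value that is not special; it may be $0$ or $\infty$. Take a small disc around $\Lambda_0$, free of special values, over whose boundary all conjugate points are in general position. This is possible because $V(\e^ip,\e^jp)\not\equiv0$. Approximate the homogeneous curve by generic ones. Over the boundary $M_m$ stays uniformly bounded. By Lemma \ref{lreg} and the maximum principle the same bound holds over the disc, and it persists in the limit.

\emph{The polynomials $Q_r^{(m)}$.} The points $p_j=\tau^{r-j}(\e^jp)$ are conjugate, with $\l=\om^rp^n$ and $\mu_j=G(\e^jp)/F(\e^jp)$. Also $\Psi_a(\tau^bp)=[(\om x)_b/(y)_b]^L\Psi_{a+b}(p)$. By (\ref{D}), expression (\ref{Q}) with $S_r$ in place of $s_r$ equals
\begin{equation}\label{QM}
M_m\prod_{j=0}^{m-1}\Bigl[\frac{(\e^jy)_{r-j}\;v_{r-j+m-1}(\e^jx)}
{(\om\e^jx)_{r-j}\;u_{r-j}(\e^jy)\,(1-\e^{jN}x^N)^{m-1}}\Bigr]^L .
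\end{equation}
So it can have finite poles only where $x^{nN}=1$ or $y^{nN}=1$. For generic $q'/q$ the denominator of (\ref{Q}) does not vanish at these points, and therefore it divides the numerator. Its degree is the same for all $q'^N\ne q^N$, so divisibility holds for all such $q'$ by continuity.

As $p\to\infty$ the matrix $M_m$ is bounded. If $n$ and $N$ are coprime, every $\pi_r$ is linear, and by (\ref{uvid}) each bracket in (\ref{QM}) grows as $p^{(n-m)(N-1)}$. This is the bound on the degree.

For $m=n$ and arbitrary $n,N$ the brackets are bounded at infinity. So $Q_r^{(n)}$ is a constant $c_r$, which is nonzero by A.1. The substitution $(p,r)\to(\e p,r-1)$ permutes the columns in (\ref{Q}) cyclically and, by (\ref{per}), multiplies one of them by $\chi$. The sign of the permutation also appears in the denominator. Hence $c_{r-1}=\chi c_r$, which is (\ref{Qn}).

\emph{The second eigenvalue.} Take $r=0$ and solve (\ref{orth}) with $b=0$, $a=0,\dots,n-1$, by Cramer's rule:
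\[
\ov t(p)=\rho(p)\,H_0(p^n)\,\frac{D_0^{(n-1)}(\e p)}{D_0^{(n)}(p)}
\prod_{j=1}^{n-1}\frac{V(p,\e^jp)}{F(p)\,G(\e^jp)} .
\]
Insert (\ref{D}) and use
\[
\prod_{j=0}^{n-1}\pi_{-j}(\e^jy)=1-y^n,\qquad \prod_{j=0}^{n-1}G(\e^jp)=(1-y^{nN})^L .
\]
All factors $V$ cancel, and so does $H_0$. What remains is
\[
\ov t(p)=\frac{Q_0^{(n-1)}(\e p)}{c}
\Bigl[N^{n-1}\frac{v_{n-1}(x)}{(1-x^N)^{n-1}}\,
\frac{(1-y)^n}{(1-y^N)^{n-1}u_1(y)}\Bigr]^L .
\]
By (\ref{uvid}) the bracket equals $N^{n-1}u_0(\om x)/v_0(y)$. This is (\ref{sbar}).

\end{document}
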